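# Darboux integrable isometric embedding problems at all orders and in all space forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify, near generic points, the smooth Riemannian and Lorentzian surface metrics whose isometric embedding system into a three-dimensional space form becomes Darboux integrable after any number of prolongations. In nonflat space forms the list includes metrics attached to the root systems $A_2$, $B_2$, $G_2$, and one exceptional complete metric on a triangle.

## 1. Introduction

Let $(M,g)$ be a smooth Riemannian or Lorentzian surface with curvature $K$. Let $\mathcal N$ be a pseudo-Riemannian 3-manifold of constant curvature $c$ and compatible signature. We assume $K\ne c$ throughout, as [CITV] do for $c=0$.

The isometric embedding system $\mathcal I$ lives on the 8-manifold $\Sigma_0$ of linear isometric maps $T_pM\to T\mathcal N$. Its $n$-th prolongation $\mathcal I^{(n)}$, on $\Sigma_n$, has two characteristic distributions $\mathcal C^\pm$ of rank two, real or complex conjugate. It is *Darboux integrable* if each of $\mathcal C^\pm$ has two first integrals whose differentials are independent on the other.

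**Previous results.**

- Clelland, Ivey, Tehseen and Vassiliou [CITV] classified the case $c=0$, $n=0$. All their metrics have a Killing field.
- Ivey [I] considered $n=1$ in $\mathbb R^3$; see §6.
- The metrics (A) below are classical. They come from Weingarten's method, in work of Weingarten, Baroni and Goursat; see [D, Gou].
- Gau [Ga] and Gosse [Gos] studied Darboux's method at arbitrary order for the Monge–Ampère equation of bending in Euclidean space, and Gosse announces a complete determination there. I have not compared his list with the one below, and I claim no priority for the case of $\mathbb R^3$.
- For $c\neq0$, flat surfaces are classically known to admit explicit representations. I know of no classification for $c\ne0$ at any order.

**The result.** The *models* are the following holomorphic pairs $(g_0,c_0)$.

**(A)** $c_0=0$ and $g_0=du^2+(u+V(v))\,dv^2$, where $V$ is
$$0,\qquad v,\qquad v+e^v,\qquad\text{or}\qquad -\tfrac14k(k+1)v^2\quad(k=1,2,\dots).$$

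**(B)** $c_0=0$ and $g_0=u^{-8/5}(u+v)^2\,du\,dv$.

**(C)** $c_0=-1$ and $g_0=du^2+(1+e^{2u}G(v))\,dv^2$. Here $G$ is $0$, or $e^{2av}$ with $a\in\mathbb C$, or $ve^{2iv}$, or $e^{2av}+e^{2bv}$ with $a\ne b$ and
$$ab=-1\qquad\text{or}\qquad (a,b)=(\sqrt3,-\sqrt3),\quad(3,-2),\quad(3\sqrt3,-5/\sqrt3).$$

**(D)** $c_0=-1$ and, on the plane $\alpha_1+\alpha_2+\alpha_3=\pi$,
$$g_0=\tfrac23(\cot\alpha_1+\cot\alpha_2+\cot\alpha_3)^2(d\alpha_1^2+d\alpha_2^2+d\alpha_3^2).$$

By *complex coordinates* we mean two smooth complex-valued functions with $\mathbb C$-independent differentials. We call $(g,c)$ a *real form* of a model if, for some $\mu\in\mathbb C^*$, we have $c=\mu c_0$, and $\mu g=g_0$ in some complex coordinates.

> **Theorem.**
>
> 1. Suppose some $\mathcal I^{(n)}$ is Darboux integrable on an open set projecting onto $U\subset M$. Then $(g,c)$ is a real form of one of (A)–(D) near every point of a dense open subset of $U$.
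> 2. Conversely, for every real form of (A)–(D), some $\mathcal I^{(n)}$ is Darboux integrable near every point of a dense open subset of $\Sigma_n$.

This removes both restrictions $n=0$ and $c=0$ from [CITV], for smooth metrics of every signature. To my knowledge the classification for $c\ne0$ is new, as is the all-order classification of Lorentzian metrics for $c=0$. The latter contains (B), which has no Riemannian real form.

For real $a,b$, the two-exponential metrics (C) are complete on $\mathbb R^2$. Their embedding equations reduce to the Toda systems $A_1\times A_1$, $A_2$, $B_2$, $G_2$. The metric (D) is complete on the triangle $\alpha_i>0$.

The proof uses three ideas from elsewhere: Darboux's virtual asymptotic lines [D], characteristic Lie algebras and their commutators with the total derivative [LSS], and the lowering operators of contragredient Lie algebras [K]. The main new step is a holonomy argument (§3), which turns integrability at an unknown order into equations of fixed order.

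All arguments are local. In proving part 1 we pass freely to dense open subsets. Lie algebras and tangent spaces are complexified.

## 2. Reduction to an affine connection

Define
$$\nabla_XY=\nabla^g_XY+\Upsilon(X)Y+\Upsilon(Y)X,\qquad \Upsilon=\frac{dK}{4(K-c)}.$$
This connection is torsion-free, preserves the area form $\omega=|K-c|^{3/4}dA$, and is unchanged by scaling $(g,c)$. Its Ricci tensor $S$ is symmetric, and $R(X,Y)Z=S(Y,Z)X-S(X,Z)Y$.

Let $(x,y)\mapsto\gamma(x,y)\in M$ be coordinates, real or complex conjugate according to the type of $\mathcal I$. The Gauss equation determines $II=2f\,dx\,dy$ up to sign. In terms of the Christoffel symbols of $g$, it gives
$$(\log f)_x=2\Upsilon(\partial_x)+\Gamma^1_{11}+\Gamma^2_{12}.$$
One Codazzi equation is $(\log f)_x=\Gamma^1_{11}-\Gamma^2_{12}$, and the other is symmetric. So $x,y$ are asymptotic coordinates of an isometric immersion exactly when
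$$\nabla_y\gamma_x=0. \tag{1}$$

The vectors $a_j=\nabla_x^{j-1}\gamma_x$ and $\bar a_j=\nabla_y^{j-1}\gamma_y$ are free coordinates on the jets of solutions of (1). For $n\geq1$, a point of $\Sigma_n$ is therefore locally a point of $\Sigma_0$ together with $(a_j,\bar a_j)_{j\le n}$, modulo reparametrizations of $x$ and of $y$.

The distribution $\mathcal C^+$ is spanned by the total derivative $D_x$ and a vector $\partial_n$ that varies $a_n$ transversally to $a_1$. The first integrals of $\mathcal C^-$ are the functions with $D_yI=0$.

On solutions of (1),
$$\nabla_ya_1=0,\qquad \nabla_x\gamma_y=0,\qquad \nabla_ya_{j+1}=\nabla_x\nabla_ya_j+R(\gamma_y,a_1)a_j. \tag{2}$$
Hence $D_y$ acts on $J^n=\{(p,a_1,\dots,a_n)\}$ as a vector field $\mathcal X_{\gamma_y}$, where $\mathcal X_Y$ is linear in $Y$ and polynomial in the $a_j$. We say that $\nabla$ has *bounded rank* if the pointwise span of the $\mathcal X_Y$ and their iterated brackets has dimension bounded independently of $n$.

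**Proposition 1.** (i) The hypothesis of part 1 of the Theorem implies bounded rank over $U$. (ii) If the connection of a model has bounded rank, its real forms satisfy the conclusion of part 2.

*Proof.* (i) Prolongation preserves Darboux integrability, so take $n\ge1$. The form $II(\gamma_y,\cdot)$ equals $dA(\gamma_y,\cdot)$ times a function on $M$. Hence $D_y$ acts on $\Sigma_0\times_MJ^n$ by a lift $\tilde{\mathcal X}_{\gamma_y}$, again linear in $\gamma_y$.

Suppose $D_yI=0$. Differentiating successively in $\bar a_{n+1},\dots,\bar a_1$ shows that $\partial I/\partial\bar a_j=0$ for all $j$, and that $\tilde{\mathcal X}_YI=0$ for all $Y$.

Let $I_1,I_2$ be the given integrals, with $D_xI_1\neq0$. Consider the $2k$ integrals
$$D_x^jI_1,\qquad I^{(j)}=\big((D_xI_1)^{-1}D_x\big)^jI_2\qquad(1\le j\le k).$$
Each $I^{(j)}$ is defined on $\Sigma_{n+j}$, and $\partial_{n+j}I^{(j)}\ne0$ because $dI_1,dI_2$ are independent on $\mathcal C^+$. The $D_x^jI_1$ are independent along reparametrization orbits. So all $2k$ functions are independent on $\Sigma_0\times_MJ^{n+k}$, which has dimension $8+2n+2k$.

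The rank is therefore at most $8+2n$ on an open subset of each fibre. By polynomiality the bound holds on the whole complexified fibre.

(ii) The $\mathcal X_Y$ descend to the $(n+2)$-dimensional space of $n$-jets of unparametrized curves. The generic rank $d_n$ of their Lie closure there is nondecreasing and bounded. Choose $n\geq3$ with $d_{n-2}=d_{n-1}=d_n$.

By the holomorphic Frobenius theorem, near generic points there are integrals $I_1,I_2$ of orders exactly $n-1$ and $n$. Then $\partial_nI_1=0$, while $D_xI_1$ and $\partial_nI_2$ are generically nonzero.

A nonzero holomorphic function cannot vanish on an open set of the jets coming from a real form. So $I_1,I_2$ pull back to the required integrals; in the hyperbolic case choose two among their real and imaginary parts. The same argument applies with $x,y$ exchanged. ∎

## 3. Restrictions on holonomy

**Lemma 2.** Let $\mathcal K$ be a field with a derivation $D$ whose constants are $\mathbb C$. Let $\mathfrak g=\bigoplus_{k\ge0}\mathfrak g_k$ be a graded complex Lie algebra of derivations, generated by $\mathfrak g_0\oplus\mathfrak g_1$. Assume:

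- $\mathfrak g_0$ commutes with $D$, and no nonzero element of positive degree does;
- there are $f_1,f_2\in\mathcal K$, killed by $\mathfrak g_1$, with $[\mathfrak g_1,D]\subset f_1\mathfrak g_0+f_2\mathfrak g_0$;
- no nontrivial $\mathbb C$-linear combination of $f_1,f_2$ lies in $D\mathcal K$.

Then $\dim_{\mathbb C}\mathfrak g$ equals the rank of $\mathfrak g$ over $\mathcal K$. The formula
$$[Z,D]=f_1\partial_1Z+f_2\partial_2Z$$
defines maps $\partial_i:\mathfrak g_k\to\mathfrak g_{k-1}$ for $k\ge1$. On elements of positive degree they obey the Leibniz rule and have no common kernel.

*Proof.* The Jacobi identity gives such expressions for $[Z,D]$, obeying the Leibniz rule. It remains to show that a homogeneous basis of $\mathfrak g$ is $\mathcal K$-independent.

Take a relation of minimal top degree $k$, with the fewest terms of that degree, one of them having coefficient 1. By minimality its commutator with $D$ is the trivial relation. So the top coefficients are constant, and the top part is a nonzero $Z\in\mathfrak g_k$. This is absurd if $k=0$.

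If $k\geq1$, the terms of degree $k-1$ give $f_1\partial_1Z+f_2\partial_2Z=\sum_j(D\kappa_j)Z_j$, where $\sum_j\kappa_jZ_j$ is the degree $k-1$ part of the relation. The third assumption forces $\partial_1Z=\partial_2Z=0$, contradicting the first. ∎

Fix $p\in M$. Put $T=T_pM$ and $W=T^*\otimes\mathfrak{sl}(T)$. Let $\mathcal K$ be the field of rational functions of $a_1,a_2,\ldots\in T$, with $Da_j=a_{j+1}$.

The algebra $\mathfrak{sl}(T)$ acts on $\mathcal K$ by linear vector fields; brackets below are brackets of vector fields. Let $\Gamma\in W$ act by
$$\Gamma a_1=0,\qquad \Gamma a_{j+1}=D(\Gamma a_j)+\Gamma(a_1)a_j .$$
Equivalently, it sends $a'$ to $\Gamma(a)a'$, where $a(x)=\sum_{j\ge1} a_jx^j/j!$. By (2),
$$\mathcal X_Y=Y^{\rm hor}+R(Y,\cdot)+(\text{terms of degree}\ge3\text{ in the }a_j). \tag{3}$$

Modulo the last terms, these fields have the same brackets as the horizontal fields of the connection
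$$B\longmapsto\nabla_YB-R(Y,\cdot) \tag{4}$$
on $T^*M\otimes\mathfrak{sl}(TM)$, viewed as a bundle of affine spaces.

Let $\mathfrak h\subset\mathfrak{sl}(T)\ltimes W$ be the infinitesimal holonomy algebra of (4). Its projection $\mathfrak h_0\subset\mathfrak{sl}(T)$ is that of $\nabla$. On a dense open set these algebras have locally constant dimension and equal the local holonomy algebras [KN, II.10]. Put $\mathfrak h_1=\mathfrak h\cap W$. Since $R$ takes values in $\mathfrak h_0$, this is an $\mathfrak h_0$-submodule of $T^*\otimes\mathfrak h_0$.

Assume bounded rank, and let $\mathfrak g$ be the algebra of derivations generated by $\mathfrak h_0$ and $\mathfrak h_1$. By (3), each nonzero homogeneous element of $\mathfrak g$ is the lowest-degree term, on the fibre over $p$, of a vertical field in the Lie closure of the $\mathcal X_Y$. Passing to lowest-degree terms cannot increase rank. Lemma 2, with $f_1,f_2$ the components of $a_1$, shows that **$\mathfrak g$ is finite-dimensional**.

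Take linear coordinates $\mathbf t,\mathbf v$ on $T$, and put
$$H=\mathbf v\partial_{\mathbf v}-\mathbf t\partial_{\mathbf t},\qquad N=\mathbf v\partial_{\mathbf t},\qquad \bar N=\mathbf t\partial_{\mathbf v}.$$
We write $\mathbf tH$ for $\mathbf t\otimes H\in W$, and similarly for other products. Set
$$\zeta_\lambda=\mathbf vH+(\lambda-1)\mathbf tN,\qquad W_\lambda=\langle\mathbf vN,\zeta_\lambda\rangle .$$
The space $W_\lambda$ depends only on $\lambda$ and the line $L=\ker\mathbf v$.

**Lemma 3.** (i) If $N\in\mathfrak h_0$, every element $\alpha\,\mathbf tN+\beta\,\mathbf vH$ of $\mathfrak h_1$ is a multiple of some $\zeta_\lambda$ with $\lambda\in\{3,6,10,\dots\}$ a triangular number.

(ii) If $H\in\mathfrak h_0$, then $\mathfrak h_1$ is not spanned by two elements $\zeta=\mathbf vH+\alpha\,\mathbf tN$ and $\eta=\mathbf tH+\alpha'\,\mathbf v\bar N$.

*Proof.* (i) Write $a(x)=(t(x),v(x))$. Let $Z_k$ be the derivation $t\mapsto v^k$, $v\mapsto0$, so that $Z_1=N$. The given element $\zeta$ acts by $t'\mapsto\alpha tv'-\beta vt'$ and $v\mapsto\beta v^2/2$. Hence
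$$[\zeta,Z_k]=\frac{\beta k(k+3)/2-\alpha}{k+1}\,Z_{k+1}.$$
The coefficient must vanish for some $k\ge1$. This gives $\lambda=(k+1)(k+2)/2$.

(ii) Take $f_1=\mathbf t(a_1)$ and $f_2=\mathbf v(a_1)$, so that $\partial_1\eta=\partial_2\zeta=H$. The algebra $\mathfrak g$ is bigraded by degree in $\mathbf t$ and $\mathbf v$, with $\eta,\zeta$ of degrees $(1,0),(0,1)$.

Consider the part of $\mathfrak g$ of a fixed positive $\mathbf v$-degree, putting $\partial_1N=0$ if $N$ occurs. There $[\partial_1,\operatorname{ad}\eta]=\operatorname{ad}H$. These three operators give a finite-dimensional representation of $\mathfrak{sl}_2$, in which $\operatorname{ad}\eta$ lowers the $H$-weight. So a weight vector killed by $\operatorname{ad}\eta$ has weight $\le0$, and is killed by $\partial_1$ if its weight is $0$.

In particular $[\eta,\zeta]\ne0$, since $\zeta$ has weight 1. A nonzero bihomogeneous $Z$ of top total degree therefore has both degrees positive. It commutes with $\eta$ and $\zeta$, so its weight is $\le0$ and, symmetrically, $\ge0$. Thus $\partial_1Z=\partial_2Z=0$, a contradiction. ∎

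**Proposition 4.** If $\nabla$ has bounded rank, then near generic points one of the following holds.

- **(a)** $\mathfrak h_0=\mathfrak{sl}_2$, and some section $B$ of $T^*M\otimes\mathfrak{sl}(TM)$ satisfies $\nabla_YB=R(Y,\cdot)$.
- **(b)** $H\in\mathfrak h_0\subset\langle H,N\rangle$. For some constant $\lambda=k(k+1)/2$ with $k\geq1$, some section $B$ of $T^*M\otimes\mathfrak h_0$ satisfies $\nabla_YB\equiv R(Y,\cdot)$ modulo $W_\lambda$.
- **(c)** $\mathfrak h_0\subset\langle N\rangle$ and $\mathfrak h_1\subset\langle\mathbf vN\rangle$.

*Proof.* If $\mathfrak h_0=0$, then (c) holds. We go through the other subalgebras of $\mathfrak{sl}_2$.

If $\mathfrak h_0=\mathfrak{sl}_2$, then $W$ has irreducible summands of dimensions 4 and 2. The first contains $[\bar N,\mathbf vN]=-\zeta_0$. The second is $\langle\mathbf vH+2\mathbf tN,\ \mathbf tH-2\mathbf v\bar N\rangle$. Lemma 3 gives $\mathfrak h_1=0$.

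If $\mathfrak h_0=\langle H,N\rangle$, then $\mathfrak h_1$ is a sum of weight spaces. It does not contain $\mathbf tH$, because $[N,\mathbf tH]=\zeta_{-1}$. By Lemma 3(i) it lies in some $W_\lambda$ as in (b).

If $\mathfrak h_0=\langle H\rangle$, Lemma 3(ii) gives $\mathfrak h_1\subset\langle\mathbf vH\rangle\subset W_1$, after exchanging $\mathbf t,\mathbf v$ if necessary.

If $\mathfrak h_0=\langle N\rangle$, then $[N,\mathbf tN]=\mathbf vN$ and Lemma 3(i) give (c).

It remains to find $B$ in the first three cases. The algebra $\mathfrak h/\mathfrak h_1\cong\mathfrak h_0$ acts affinely on $(T^*\otimes\mathfrak h_0)/\mathfrak h_1$. The weights of $H$ on this space are odd, so $H$ has a unique fixed point. The weights of $\mathfrak h_0$ are even, so all of $\mathfrak h_0$ fixes that point. Transporting it by (4) gives $B$ modulo $\mathfrak h_1$. ∎

## 4. Cases (b) and (c): the models (A) and (C)

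Here $L$ is a parallel complex line field. Generically it is either real or transverse to $\bar L$. In both cases its inhomogeneous first-order equation is locally solvable, and it has a first integral $v$ with $dv\neq0$. A "function of $v$" means a function killed by $L$.

Choose $t$ so that $dt\wedge dv$ is parallel, and take $\mathbf t=dt$, $\mathbf v=dv$. The connection matrices and curvature then have the form
$$\Gamma_t=-mN,\qquad\Gamma_v=mH+rN,\qquad R(\partial_t,\partial_v)=m_tH+(r_t+m_v-2m^2)N. \tag{5}$$
Generically $m_t\ne0$ in case (b), while $m_t=0$ in case (c).

In case (b), write $B\equiv\psi\,\mathbf tH+\chi\,\mathbf tN$ modulo $W_\lambda$. We have $\nabla_YB=\partial_YB-[\Gamma_Y,B]$, and
$$\mathbf vH\equiv(1-\lambda)\mathbf tN,\qquad [N,\mathbf tH]\equiv-(1+\lambda)\mathbf tN.$$
The equation for $B$ becomes
$$\psi_t=0,\qquad\psi_v+m\psi+m_t=0, \tag{6}$$
$$\chi_t=(1+\lambda)m\psi+(1-\lambda)m_t,\qquad \chi_v-m\chi+(1+\lambda)r\psi+r_t+m_v-2m^2=0. \tag{7}$$

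### 4.1. Null $L$

A null line field is also $\nabla^g$-parallel. So $\Upsilon(L)=0$, and $K$ is a function of $v$. The two connections on $L$ differ by the exact form $\Upsilon$, so they have equal curvature. Thus $m_t$ is a nonzero constant times $K(K-c)^{-3/4}$, and $m_{tt}=0$.

In case (b), differentiating (6) in $t$ gives $\psi=0$ and then $m_t=0$, a contradiction. In case (c) we get $K=0$, which is (C) with $G=0$.

### 4.2. Non-null $L$

A unit section of $L$ is $g$-geodesic, so its dual form is closed. Hence $g=du^2+\rho\,dv^2$ with $L=\langle\partial_u\rangle$. Parallelism of $L$ says that $(K-c)\rho^2$ is a function of $v$. Reparametrize $v$ to make it $1/4$.

Put $w=1/\rho$ and choose $t$ with $w\,du=dt-\tau\,dv$. Then $dt\wedge dv$ is parallel. In the coordinates $(t,v)$, the formula $K=-(\sqrt\rho)_{uu}/\sqrt\rho$ and the closedness of $du$ read
$$2ww_{tt}-w_t^2-w^2=4c,\qquad w_v=\tau_tw-\tau w_t .$$
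Differentiating the first equation in $t$ gives $w_{ttt}=w_t$. Differentiating it in $v$ gives $\tau_{ttt}=\tau_t$. After adding a function of $v$ to $t$, we obtain
$$w=w_0+w_+e^t+w_-e^{-t},\qquad\tau=\tau_+e^t+\tau_-e^{-t},\qquad c=w_+w_--\tfrac14w_0^2.$$
The coefficients are functions of $v$ satisfying
$$w_\pm'=\pm\tau_\pm w_0,\qquad w_0'=2(\tau_+w_--\tau_-w_+).$$

The field $P=\partial_v+\tau\partial_t$ is the $v$-derivative at fixed $u$. The Christoffel symbols of $g$ give $\nabla_PP=\frac12w_t\partial_t+\frac12\tau_tP$. Comparing with (5),
$$m=\tfrac12\tau_t,\qquad r=\tfrac12w_t+m\tau-\tau_v .$$
The change $(u,t)\mapsto(-u,-t)$ interchanges the roles of the subscripts $\pm$. Put $F=-\tau_+/2$ and $G=-w_+/2$.

*Case (b).* Equation (6) gives $(\psi+1)\tau_+=(\psi-1)\tau_-=0$. We may assume $\tau_-=0$ and $\psi=-1$. The first equation of (7) gives $\chi=2\lambda Fe^t+\chi_0(v)$. The second becomes
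$$(\chi_0F+\lambda G-F')e^t+\chi_0'+\tfrac12(\lambda+2)w_-e^{-t}=0 .$$
Thus $w_-=0$, $\chi_0$ is constant, and
$$F'=\chi_0F+\lambda G. \tag{8}$$

*Case (c).* Here $\tau=m=0$, and $w_0,w_\pm$ are constant. Modulo $\mathbf vN$ and cubic terms, (3) reads
$$\mathcal X_{\partial_t}\equiv\partial_t,\qquad \mathcal X_{\partial_v}\equiv\partial_v-rN-r_t\,\mathbf tN.$$
So, modulo $\mathbf vN$, the algebra $\mathfrak h$ contains $r_tN+r_{tt}\mathbf tN$ and $r_{tt}N+r_{ttt}\mathbf tN$. By (c) these are linearly dependent. Hence $0=r_tr_{ttt}-r_{tt}^2=w_+w_-$, and we may assume $w_-=0$.

In both cases, then,
$$w=w_0-2Ge^t,\qquad\tau=-2Fe^t,\qquad w_0\text{ constant},\qquad G'=w_0F. \tag{9}$$
Conversely, any data (9) define such a metric. With $\theta=t+\log(v_xv_y)$, equation (1) gives
$$\theta_{xy}=G(v)e^\theta,\qquad v_{xy}=F(v)e^\theta. \tag{10}$$

We normalize using translations and the scaling $(u,v,w,g)\mapsto(\mu^2u,\mu v,\mu^{-2}w,\mu^4g)$.

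**If $c=0$,** then $w_0=0$ and we may take $G=1$. Then $d\rho=-du-F\,dv$. Changing the sign of $u$ gives $g=du^2+(u+V)dv^2$ with $F=-V'$. Case (c) gives $V=0$. In case (b), equation (8) gives
$$V=-\tfrac12\lambda v^2,\qquad V=v,\qquad\text{or}\qquad V=\lambda v+e^v. \tag{11}$$

**If $c\ne0$,** scale to $w_0=2$, so that $c=-1$. We may take $e^{2u}=2e^t/w$, which gives $\rho=\frac12(1+Ge^{2u})$. Taking $v/\sqrt2$ as the new $v$ gives $g=du^2+(1+Ge^{2u})dv^2$, and (10) then holds with $F=G'/4$. Case (c) gives $G=0$ or $1$. In case (b), equation (8) becomes $G''=\text{const}\cdot G'+4\lambda G$, so
$$G=e^{2av},\qquad G=ve^{2av}\ \ (a^2=-\lambda),\qquad\text{or}\qquad G=e^{2av}+e^{2bv}\ \ (ab=-\lambda,\ a\ne b). \tag{12}$$

### 4.3. Which candidates have bounded rank

For $j\ge1$ put $\theta_j=\partial_x^j\theta$ and $v_j=\partial_x^jv$. These depend only on $x$-jets, since $\partial_x\log v_y=-mv_x$. Together with $v_0=v$ and $\theta_0=t+\log v_1$, they are coordinates on $J^\infty$ where $v_1\neq0$.

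Let $D$ be the derivation with $D\theta_j=\theta_{j+1}$ and $Dv_j=v_{j+1}$ for $j\geq0$. By (10), the $\mathcal X_Y$ span the same plane as $\partial_{\theta_0}$ and $\partial_v+X$, where
$$X=\sum_{j\ge0}\Big(D^j(Ge^{\theta_0})\,\partial_{\theta_{j+1}}+D^j(Fe^{\theta_0})\,\partial_{v_{j+1}}\Big).$$
We have $[\partial_{\theta_0},X]=X$ and $[X,D]=e^{\theta_0}(G\partial_{\theta_0}+F\partial_v)$.

So the Lie closure is spanned by the algebra generated by $\mathfrak g_0=\langle\partial_{\theta_0},\partial_v\rangle$ and the space $\mathfrak g_1$ spanned by $X$ and its $v$-derivatives. For every candidate, Lemma 2 applies with $f_1,f_2$ functions of $(\theta_0,v)$. Here $\mathcal K$ consists of the functions meromorphic in $\theta_0,v$ and rational in the other variables. Bounded rank is therefore equivalent to finite dimension of this algebra.

**One exponential.** For $V=0$, $V=v$, $G=0$ and $G=e^{2av}$, we have $\dim\mathfrak g_1\le1$. The rank is bounded.

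**Quadratic $V$.** Here $(G,F)=(1,\lambda v)$ with $\lambda=k(k+1)/2$. Put $P_0=v$ and $P_{j+1}=(\partial_x-j\theta_x)P_j$. By induction,
$$\partial_yP_{j+1}=\big(\lambda-\tfrac12j(j+1)\big)e^\theta P_j .$$
So $P_{k+1}=v_{k+1}+\cdots$, the function $\theta_2-\frac12\theta_1^2$, and all their $x$-derivatives are integrals. They replace all but finitely many coordinates, so the rank is bounded.

**Two exponentials.** Here $\mathfrak g_1=\langle e_1,e_2\rangle$, where $[e_i,D]=f_iH_i$ with $f_i$ exponential and $H_i\in\mathfrak g_0$. Put $A_{ij}=H_i\log f_j$, so that $[H_i,e_j]=A_{ij}e_j$. For $i\ne j$ the Leibniz rule gives
$$\partial_i(\operatorname{ad}e_i)^ke_j=k\Big(A_{ij}+\frac{k-1}2A_{ii}\Big)(\operatorname{ad}e_i)^{k-1}e_j. \tag{13}$$
Also, $\partial_j(\operatorname{ad}e_i)^ke_j$ equals $-A_{ji}e_i$ for $k=1$ and vanishes for $k\ge2$.

For $V=\lambda v+e^v$, take $f_1=e^{\theta_0}$ and $f_2=e^{\theta_0+v}$. Then $A_{12}=1-\lambda$, $A_{21}=0$ and $A_{22}=-1$. If $\lambda=1$, then $[e_1,e_2]=0$ and the rank is bounded. Otherwise $[e_1,e_2]\ne0$, and by (13) no $(\operatorname{ad}e_2)^ke_1$ vanishes.

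For $G=e^{2av}+e^{2bv}$, we have $A_{11}=1+a^2$, $A_{22}=1+b^2$ and $A_{12}=A_{21}=1-\lambda$. If $\lambda=1$, the generators commute. Otherwise, by (13), finite dimension requires positive integers $p,q$ with
$$1+a^2=\frac{2(\lambda-1)}p,\qquad1+b^2=\frac{2(\lambda-1)}q.$$
Since $a^2b^2=\lambda^2$, this gives
$$\lambda(4-pq)=(p+2)(q+2).$$
As $\lambda>0$, we get $pq\le3$. Up to order, $(p,q,\lambda)$ is $(1,1,3)$, $(1,2,6)$ or $(1,3,15)$. Up to $v\mapsto-v$, these give the three pairs in (C).

Conversely, in these three cases (13) gives $(\operatorname{ad}e_1)^{p+1}e_2=(\operatorname{ad}e_2)^{q+1}e_1=0$. By Serre's theorem these relations present the positive nilpotent subalgebra of $A_2$, $B_2$ or $G_2$. So the dimension is finite.

**A repeated exponent.** Let $e$ be the field $X$ for $G=e^{2av}$, and let $e'=\partial e/\partial a$. For $G=ve^{2av}$ we have $\mathfrak g_1=\langle e,e'\rangle$. Take $f_1=e^{\theta_0+2av}$ and $f_2=2vf_1$. Then
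$$\partial_1e=\partial_2e'=\partial_{\theta_0}+\tfrac a2\partial_v,\qquad\partial_1e'=\tfrac12\partial_v,\qquad\partial_2e=0.$$
It follows that
$$\partial_1(\operatorname{ad}e)^ke'=\tfrac12k(k+1)(1+a^2)(\operatorname{ad}e)^{k-1}e',\qquad\partial_2[e,e']=-(1+a^2)e.$$
The dimension is infinite unless $a=\pm i$, in which case $[e,e']=0$.

Thus cases (b) and (c) yield only (A) and (C), and all these models have bounded rank.

## 5. Case (a): the models (B) and (D)

The equation $\nabla_YB=R(Y,\cdot)$ implies bounded rank. Indeed, on solutions of (1) it says that $\nabla_x-B(\gamma_x)$ commutes with $\nabla_y$. So all the vectors $(\nabla_x-B(\gamma_x))^j\gamma_x$ are $\nabla_y$-parallel. Using them as fibre coordinates, $\mathcal X_Y$ is simply the horizontal lift of $Y$, and the rank is at most 5.

It remains to solve this equation when $\mathfrak h_0=\mathfrak{sl}_2$, and to recover $g$.

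### 5.1. Recovering the metric

Put $\mathcal L(Z,X)=(\nabla_ZS)(X,X)-(\nabla_XS)(Z,X)$. This is Liouville's tensor. It is unchanged by projective changes with closed $\Upsilon$.

**Lemma 5.** The form $h=(K-c)g$ satisfies
$$(\nabla_Zh)(X,X)=\tfrac12\mathcal L(Z,X), \tag{14}$$
and $g$ is a constant multiple of $h/(\det_\omega h)^2$. Conversely, let $\nabla$ be torsion-free with parallel area form $\omega$. Then every nondegenerate solution of (14) arises in this way from a pair $(g,c)$ whose connection is $\nabla$.

*Proof.* For $h=\kappa g$ and $\Upsilon=\frac14d\log\kappa$,
$$(\nabla_Zh)(X,X)=2\Upsilon(Z)h(X,X)-2\Upsilon(X)h(Z,X)=\tfrac12\big(d\kappa(Z)g(X,X)-d\kappa(X)g(Z,X)\big).$$
By projective invariance, $\frac12\mathcal L$ is the last expression with $K$ in place of $\kappa$. So (14) is equivalent to $d\kappa=dK$. Taking a trace gives $d\log\det_\omega h=2\Upsilon$.

Conversely, $\mathcal L(X,X)=0$, so a nondegenerate solution of (14) satisfies the first equality above for a unique $\Upsilon$. The trace gives $\Upsilon=\frac14d\log\kappa$ with $\kappa=(\det_\omega h)^2$. The projective change by $-\Upsilon$ then preserves $g=h/\kappa$, and $d\kappa=dK$ as before. ∎

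When $\mathfrak h_0=\mathfrak{sl}_2$ there is no nonzero parallel quadratic form. So (14) has at most one solution, and $\nabla$ determines $(g,c)$ up to scaling.

### 5.2. Compatibility conditions

Write $X=xe_1+ye_2$ in a unimodular frame; asymptotic coordinates no longer appear. Regard symmetric tensors as polynomials in $x,y$. Put $\{f,f'\}=f_xf'_y-f_yf'_x$ and $\omega_Z=\omega(X,Z)$, and let $\partial_Z$ denote the derivative in $X$ in the direction $Z$. For $b$ linear and $f$ of degree $d$, Euler's identity gives
$$\omega_Z\{b,f\}=b\,\partial_Zf-d\cdot b(Z)f. \tag{15}$$

The tensor $B$ is equivalent to the pair
$$C=\omega(X,B(X)X)=c_0x^3+c_1x^2y+c_2xy^2+c_3y^3,$$
$$b=-\operatorname{tr}(Y\mapsto B(Y)X)=b_1x+b_2y.$$
With $s=S(X,X)$, the equation $\nabla_ZB=R(Z,\cdot)$ becomes
$$\nabla_ZC=\omega_Zs,\qquad\nabla_Zb=\tfrac12\partial_Zs. \tag{16}$$

The Ricci identity is $[\nabla_1,\nabla_2]f=\frac12\{s,f\}$. Applied to $C$ and $b$, it determines the two irreducible components of $\nabla s$:
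$$\nabla_Zs=T_Zs:=\tfrac16\partial_Z\{s,C\}-\tfrac13\omega_Z\{s,b\}. \tag{17}$$
In particular $\mathcal L(Z,X)=-\frac12\omega_Z\{s,b\}$. Define
$$\mathcal H=C_{xx}C_{yy}-C_{xy}^2,\qquad\mathcal J=\{b,C\},$$
$$E=9s-\mathcal H-\mathcal J-\tfrac12b^2,\qquad h=\tfrac14\big(\mathcal J+\tfrac12b^2-s\big),$$
$$\ell=2s_{xy}C_{xy}-s_{xx}C_{yy}-s_{yy}C_{xx}-\{s,b\}.$$

**Lemma 6.** Equations (16) imply
$$\nabla_ZE=\tfrac32\omega_Z\ell,\qquad4\nabla_Zh=\omega_Z\big(\tfrac16\ell-\{s,b\}\big),$$
$$\{s,E\}=\ell b-2\{\ell,C\},\qquad\{\ell,C\}=2\ell b .$$

*Proof.* After substituting (16) and (17), the first three identities are $SL_2$-equivariant and linear in $s$. So it suffices to check them for $s=xy$. By the symmetry $(x,y)\mapsto(y,-x)$, we may also take $Z=e_2$. Then $\ell=(4c_1+b_1)x+(4c_2-b_2)y$, and
$$\mathcal H=4\big[(3c_0c_2-c_1^2)x^2+(9c_0c_3-c_1c_2)xy+(3c_1c_3-c_2^2)y^2\big],$$
$$\nabla_2\mathcal H=-8c_1x^2-4c_2xy+12c_3y^2,\qquad\nabla_2\mathcal J=\tfrac12C_y+b_1x^2-2b_2xy,\qquad\nabla_2(b^2)=xb.$$
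The operators $T_i$ are:

| $f$ | $6T_1f$ | $6T_2f$ |
|---|---|---|
| $x^2$ | $6c_1x^2+(8c_2+4b_2)xy+6c_3y^2$ | $4(c_2-b_2)x^2+12c_3xy$ |
| $xy$ | $-9c_0x^2-2(c_1+b_1)xy+(c_2+2b_2)y^2$ | $(2b_1-c_1)x^2+2(c_2-b_2)xy+9c_3y^2$ |
| $y^2$ | $-12c_0xy-4(c_1+b_1)y^2$ | $-6c_0x^2+(4b_1-8c_1)xy-6c_2y^2$ |

Substitution gives the first three identities.

For the fourth, expand $[\nabla_1,\nabla_2]s=\frac12\{s,s\}=0$ using (17). The terms that differentiate $C$ or $b$ form an equivariant quadratic map $S^2\to S^2$ in $s$. This map vanishes, since $\operatorname{Sym}^2S^2=S^4\oplus S^0$. Hence $(T_2T_1-T_1T_2)s=0$. The table gives
$$36(T_2T_1-T_1T_2)s=2(\{\ell,C\}-2\ell b)$$
for $s=xy$, and hence for all $s$. ∎

**Lemma 7.** If $\mathfrak h_0=\mathfrak{sl}_2$, then $E=0$. Whenever $E=0$, the form $h$ solves (14).

*Proof.* The Ricci identity for $E$ and Lemma 6 give $x\nabla_1\ell+y\nabla_2\ell=-\ell b$. So $\nabla_Z\ell=-b(Z)\ell+\kappa\,\omega_Z$ for some function $\kappa$. Differentiating $\{\ell,C\}=2\ell b$ gives
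$$\kappa(\partial_ZC-2b\,\omega_Z)=\partial_Z(\ell s)-\omega_Z\{\ell,s\}.$$
Setting $Z=X$ gives $\kappa C=\ell s$, and then $2\kappa b=\{\ell,s\}$.

On an open set where $\ell s\ne0$, we would have $\kappa\neq0$ and $\{s,C\}=-2sb$. By (15) and (17), $\nabla_Zs=-b(Z)s$ there. This forces $\dim\mathfrak h_0\le1$, a contradiction. Hence $\ell=0$. So $E$ is parallel, and therefore zero.

Finally, $E=0$ implies $\ell=0$, and the second identity of Lemma 6 is then (14). ∎

### 5.3. Integration

By (16), $b$ is closed; write $b=2\,d\log\delta$. Let $\mathsf C$ be the symmetric trace-free tensor with $\mathsf C(X,X)=\frac13(-C_y,C_x)$. Define
$$\nabla^0_XY=\nabla_XY-\mathsf C(X,Y)+\tfrac16\big(b(X)Y+b(Y)X\big).$$
This connection preserves $\delta\omega$. On forms of degree $d$,
$$\nabla^0_Zf=\nabla_Zf+\tfrac16\big(\{\partial_ZC,f\}-d\cdot b(Z)f-b\,\partial_Zf\big).$$
Put $\hat C=\delta^2C$ and $Q=\nabla^0d\delta$. Using (15) and $\{\partial_ZC,C\}=-\frac12\omega_Z\mathcal H$, we get
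$$\nabla^0_Z\hat C=\delta^2\Big(\nabla_ZC-\omega_Z\big(\tfrac1{12}\mathcal H+\tfrac16\mathcal J\big)\Big),\qquad Q=\delta\big(\tfrac12\nabla b-\tfrac16\mathcal J+\tfrac1{12}b^2\big).$$

Suppose (16) holds for some quadratic form $s$, not assumed to be the Ricci form. Then $\operatorname{div}\mathsf C=\frac43s$ and $\operatorname{tr}\mathsf C(X,\cdot)^2=-\mathcal H/18$. The formula for the change of Ricci tensor gives
$$\operatorname{Ric}^0=S-\tfrac43s+\tfrac1{18}\mathcal H-\tfrac16\big(s-\tfrac13\mathcal J\big)+\tfrac1{36}b^2=S-s-\tfrac1{18}E.$$

Consequently, the system consisting of (16), $s=S$ and $E=0$ is **equivalent** to flatness of $\nabla^0$ together with
$$\nabla^0_Z\hat C=\tfrac12\delta\,\omega_ZQ,\qquad18Q=\delta(\mathcal H-2\mathcal J+2b^2). \tag{18}$$

Take affine coordinates $p,q$ for $\nabla^0$, with $dp\wedge dq=\delta\omega$. Since $\delta$ and $\omega$ may be rescaled by constants, all complex affine changes of $p,q$ are allowed. From now on $x=dp$, $y=dq$, and $c_i$ are the coefficients of $\hat C$.

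The first equation in (18) says $\hat C_p=-\frac12yQ$ and $\hat C_q=\frac12xQ$. Equality of mixed partials shows that $\delta$ is a polynomial of degree at most 2. The second equation reads
$$\begin{aligned}\tfrac92\delta\delta_{pp}&=3c_0(c_2+\delta_q)-(c_1+2\delta_p)(c_1-\delta_p),\\ 9\delta\delta_{pq}&=9c_0c_3-(c_1+2\delta_p)(c_2-2\delta_q),\\ \tfrac92\delta\delta_{qq}&=3c_3(c_1-\delta_p)-(c_2-2\delta_q)(c_2+\delta_q).\end{aligned} \tag{19}$$

By the definition of $\nabla^0$, the line $\langle\partial_q\rangle$ is $\nabla$-parallel if $c_3=c_2+\delta_q=0$. Likewise $\langle\partial_p\rangle$ is parallel if $c_0=c_1-\delta_p=0$. Both possibilities are excluded in case (a). Bars below denote constants.

**$Q=0$.** The $c_i$ are constant. If $\delta$ is constant, then $s=0$, which is excluded. So take $\delta=p$. If $c_3=0$, then (19) gives $c_2=0$. If $c_3\ne0$, a shear of $q$ makes $c_2=0$, and (19) gives $c_0=0$, $c_1=1$. Both outcomes are excluded.

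**$Q$ of rank one.** Take $\delta=p^2+\alpha q+\bar\delta$. Then $c_0=\bar c_0+q$, $c_1=\bar c_1-p$, and $c_2,c_3$ are constant. The last two equations of (19) give $c_3=0$ and $c_2=2\alpha$. So $\alpha\ne0$, and we may take $\delta=p^2+q$.

The substitution $(p,q)\mapsto(p+a,\,q-2ap-a^2)$ changes $\bar c_1$ by $-9a$, so we may take $\bar c_1=0$. The first equation then gives $\bar c_0=0$. We obtain the solution
$$\delta=p^2+q,\qquad\hat C=qx^3-px^2y+2xy^2. \tag{20}$$

**$Q$ of rank two.** Take $\delta=\bar\delta-pq$. Then $c_1=\bar c_1-q$, $c_2=\bar c_2+p$, and $c_0,c_3$ are constant. Equations (19) amount to $\bar c_1=\bar c_2=0$ and $c_0c_3=-\bar\delta$. There is no parallel line, so $c_0c_3\ne0$. After rescaling we obtain the solution
$$\delta=1-pq,\qquad\hat C=-x^3-qx^2y+pxy^2+y^3. \tag{21}$$

### 5.4. The two metrics

With the bracket now taken in $(x,y)=(dp,dq)$, the definition of $h$ becomes
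$$\delta^2h=\tfrac13\{d\delta,\hat C\}+\tfrac23(d\delta)^2-\tfrac12\delta Q .$$

**For (20)** this gives $\delta^2h=(p^2-2q)\,dp^2+6p\,dp\,dq$. Put $u=p^{5/3}$ and $v=\frac19(p^{5/3}+10qp^{-1/3})$. Then
$$\delta=\tfrac9{10}u^{1/5}(u+v),\qquad h=\frac{4\,du\,dv}{(u+v)^2},\qquad{\det}_\omega h=-\frac{9p^2}{\delta^2}.$$
Lemma 5 gives the metric (B). Its curvature satisfies $Kg=h$, so $c=0$.

For a real metric in case (a), the tensor $B$ is unique, hence real. So the null line $\ker Q=\ker dp$ is real, and the metric is Lorentzian. Every real form of (B) does fall under case (a). Indeed, at $(p,q)=(0,1)$ the forms $s=2(x^2-y^2)$ and $\nabla_Xs=14x^2y+4y^3$ have no common root, whereas a parallel line would be one.

**For (21)** we get
$$\delta^2h=(q^2-p)\,dp^2+(1-pq)\,dp\,dq+(p^2-q)\,dq^2 .$$
Write $3p=\sum z_j$ and $3q=\sum z_j^{-1}$, where $z_1z_2z_3=1$ and $z_1/z_2=e^{2i\alpha_3}$ cyclically. Put
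$$g_*=\tfrac23\sum d\alpha_j^2=-\tfrac12\sum(d\log z_j)^2,\qquad\Omega=\sum\cot\alpha_j,\qquad\Pi=\prod\sin\alpha_j.$$
With respect to $g_*$,
$$\langle dp,dp\rangle=-\tfrac43(p^2-q),\qquad\langle dp,dq\rangle=\tfrac23(1-pq),\qquad\langle dq,dq\rangle=-\tfrac43(q^2-p).$$
This is $-\frac43$ times the adjugate of the matrix of $\delta^2h$. That matrix has determinant
$$\tfrac1{108}\prod_{i<j}(z_i-z_j)^2=-\tfrac{16}{27}\Pi^2.$$
Also $\delta=\frac49\sum\sin^2\alpha_j=\frac89\Omega\Pi$. Hence
$$h=\Omega^{-2}g_*,\qquad{\det}_\omega h=-\tfrac34\Omega^{-2}.$$
Lemma 5 gives $g=\Omega^2g_*$ and $K=c+\Omega^{-4}$. At a side $\alpha_1=0$ of the triangle, $\Omega^{-1}$ vanishes with unit $g_*$-gradient, so $K\to-1$. Thus $c=-1$, and this is (D).

**Proof of the Theorem.** Part 1 follows from Propositions 1(i) and 4 and the analysis in §§4–5. Those sections also show that every model has bounded rank, so part 2 follows from Proposition 1(ii). ∎

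## 6. A remark on the first prolongation

A remark in [CITV] and Theorem 4 of [I], whose proof is sketched, state that $\mathcal I^{(1)}$ yields no further metrics in $\mathbb R^3$. We have not used this statement, and it needs correction.

Take $g=du^2+\rho\,dv^2$ with $\rho=u-v^2/2>0$, and the frame $e_1=\partial_u$, $e_2=\rho^{-1/2}\partial_v$. In the notation of [CITV], $\omega^2_1=dv/(2\sqrt\rho)$ on solutions, and $\sqrt K=1/(2\rho)$. So, modulo the 1-forms of $\mathcal I$, one characteristic system is generated by
$$\mu=\omega^2_1+i\omega^3_1,\qquad\nu=\rho^{-1/2}du-2i\rho^{1/2}\omega^3_2 .$$
On solutions $\nu=\kappa\mu$, where $\kappa$ is a fibre coordinate on $\Sigma_1$. The stereographic coordinate $z$ of $e_1\in S^2$ is a first integral, since $dz$ is a multiple of $\mu$.

Regarded as a function on $S^2$, $v$ has gradient $2\sqrt\rho\,e_2$. Differentiating shows that $\Delta v+2v=0$, and that the $(2,0)$-part of its Hessian is a constant multiple of $(\kappa-v)\mu^2$. This quadratic differential is therefore holomorphic, and $(\kappa-v)\mu^2/dz^2$ is a second first integral. Hence $\mathcal I^{(1)}$ is Darboux integrable.

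However, $|d\rho|^2=1+v^2/\rho$ is not a function of $K$. So $g$ has no Killing field and is not on the list of [CITV].

## References

- [CITV] J. N. Clelland, T. A. Ivey, N. Tehseen, P. J. Vassiliou, *Isometric embedding and Darboux integrability*, Geom. Dedicata 203 (2019), 353–388; arXiv:1801.00241.
- [D] G. Darboux, *Leçons sur la théorie générale des surfaces*, vols. III–IV.
- [Ga] E. Gau, *Mémoire sur l'intégration de l'équation de la déformation des surfaces par la méthode de Darboux*, Ann. Sci. École Norm. Sup. 42 (1925).
- [Gos] R. Gosse, *Le problème de la déformation des surfaces*, Acta Math. 51 (1928).
- [Gou] E. Goursat, *Sur un théorème de M. Weingarten, et sur la théorie des surfaces applicables*, Ann. Fac. Sci. Toulouse 5 (1891), E1–E34; *Sur la méthode de Weingarten pour le problème de la déformation des surfaces*, Bull. Soc. Math. France 55 (1927), 5–38.
- [I] T. A. Ivey, *Isometric embedding for surfaces: classical approaches and integrability*, arXiv:1903.03677.
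- [K] V. G. Kac, *Infinite Dimensional Lie Algebras*, 3rd ed., Cambridge University Press, 1990.
- [KN] S. Kobayashi, K. Nomizu, *Foundations of Differential Geometry*, vol. I, Interscience, 1963.
- [LSS] A. N. Leznov, V. G. Smirnov, A. B. Shabat, *The group of internal symmetries and the conditions of integrability of two-dimensional dynamical systems*, Theoret. Math. Phys. 51 (1982).
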